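\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\def\X{\mathcal X}\def\Y{\mathcal Y}\def\D{\mathcal D}\def\E{\mathcal E}
\def\Ent{\mathcal H}\def\e{\varepsilon}\def\one{\mathbf 1}
\DeclareMathOperator{\TV}{TV}\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ran}{ran}\DeclareMathOperator{\dom}{dom}

\title{A spectral criterion for quantitative coarse-graining of Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Error estimates for coarse-grained Markov chains usually assume that a good coarse-graining map is given. We prove that a gap in the spectrum produces one. Let $\e$ be the ratio of the $k$-th to the $(k+1)$-th smallest singular value of the generator; for reversible chains these are the relaxation rates. If $\e$ is below a universal threshold, we construct an almost deterministic map onto $k$ states and a Markovian effective dynamics whose $L^2$ error is at most $C\sqrt\e$ for all times. All $k$ slow singular values are reproduced with relative error $C\sqrt\e$. The constant $C$ is universal, and in particular independent of $k$ and of the state space. Reversibility is not required, and countable chains and diffusions are included. Conversely, the gap is necessary for local equilibration on $k$ macro-states. For reversible processes we also obtain a total-variation estimate in terms of the initial relative entropy, and a higher-order Cheeger inequality with no dependence on $k$.
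\end{abstract}

\section{Introduction}

Markov models of molecules and reaction networks often have more states than can be simulated or interpreted, while their long-time behaviour consists of rare transitions between groups of states. Coarse-graining replaces such a model by a Markov chain on the groups. This involves two decisions: how to group the states, and which rates to use between the groups.

Most of the theory concerns the second decision. Hilder and Sharma~\cite{HS}, following the treatment of diffusions in~\cite{LL}, average the rates over each group and bound the resulting error through a log-Sobolev inequality inside the groups. Their constants depend on the generator and on the number of states, and their examples show that the bound is useful only for a well-chosen grouping; see also~\cite{HMS}. Similarly, the potential-theoretic and resolvent approaches to metastability~\cite{BEGK,LMS} start from given metastable sets, and the error bounds for Markov state models in~\cite{SNS} start from a given partition.

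In practice the first decision is guided by the spectrum. If $k$ relaxation rates are much smaller than the others, one looks for $k$ groups~\cite{DW,GS}. In this article we prove that this rule is correct for every stationary Markov process, with constants that do not depend on the process or on $k$.

\subsection{Coarse-graining and effective dynamics}

Let $(X_t)$ be a Markov process on $\X$ with generator $L$, law $\mu_t$ and stationary probability measure $\rho$. The reader may think of an irreducible chain on a finite set. The general setting is given in Section~\ref{sec:setup}.

A \emph{coarse-graining map} onto $\Y=\{1,\dots,k\}$ is a family $\xi=(\xi_y)_{y\in\Y}$ of non-negative functions on $\X$ with $\sum_y\xi_y=1$ and $\hat\rho(y):=\rho(\xi_y)>0$. Here $\xi_y(x)$ is the probability that the state $x$ receives the label $y$, as for the membership functions of~\cite{DW}. The map is \emph{deterministic} if each $\xi_y$ is an indicator function. The conditional stationary measures and the \emph{coarse-grained dynamics} are
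\[
\rho(\cdot|y):=\frac{\xi_y\,\rho}{\hat\rho(y)},\qquad \hat\mu_t(y):=(\xi_\#\mu_t)(y):=\mu_t(\xi_y).
\]
The map induces a contraction $J:L^2(\hat\rho)\to L^2(\rho)$, with
\[
Ju=\sum_y u(y)\xi_y,\qquad (J^*f)(y)=\rho(f|y).
\]
Unlabelled norms, inner products and adjoints always refer to these two spaces.

For $\kappa>0$ let $K_\kappa:=\kappa(\kappa-L)^{-1}$. This is the transition operator over an independent exponential time of rate $\kappa$. We use the \emph{effective dynamics}
\begin{equation}\label{eq:eff}
\partial_t\eta_t=N^T\eta_t,\qquad N:=\kappa\,(J^*K_\kappa J-I).
\end{equation}
For a deterministic map on a finite space, $N$ is the effective generator of~\cite{HS} for the chain observed at the times of a Poisson process of rate $\kappa$. Their original generator is the limit $\kappa\to\infty$. Section~\ref{sec:examples} shows why both a finite $\kappa$ and a small amount of randomisation are needed.

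We measure time scales by the singular values $0=\sigma_1\le\sigma_2\le\cdots$ of $L$ on $L^2(\rho)$. For reversible processes they are the eigenvalues of $-L$. For non-reversible chains, $\sigma_2$ is the spectral gap introduced by Chatterjee~\cite{Ch}. Throughout we fix $k$ with $0<\sigma_k\le\sigma_{k+1}<\infty$ and put
\[
\e:=\sigma_k/\sigma_{k+1}.
\]
Our question is the following.
\begin{center}
\emph{Does a small value of $\e$ alone guarantee a coarse-graining map with an accurate\\ Markovian effective dynamics, however large the system and the number $k$?}
\end{center}

\subsection{Main results, novelty and outline of the article}

The answer is yes. By Theorems~\ref{thm:map} and~\ref{thm:L2} there are universal constants $\e_*>0$ and $C$ with the following property. If $\e\le\e_*$, there is a coarse-graining map with $k$ states such that, for $\kappa=\sqrt{\sigma_k\sigma_{k+1}}$,
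\begin{equation}\label{eq:intro}
\sup_{t\ge0}\bigl\|e^{tL}J-Je^{tN}\bigr\|\le C\sqrt\e,\qquad
|\sigma_j(N)-\sigma_j|\le C\sqrt\e\,\sigma_j\quad(1\le j\le k).
\end{equation}
The labels are deterministic except on a fraction $C\e$ of each macro-state. They can be taken fully deterministic if $\rho$ has no atoms. The masses of the macro-states and the rates $\sigma_2,\dots,\sigma_k$ may be spread over any number of orders of magnitude.

The gap is also necessary for local equilibration. The operator $JJ^*$ draws a label $y$ and then resamples the state from $\rho(\cdot|y)$. Consider
\begin{equation}\label{eq:Delta}
\Delta_k:=\inf_{\xi,\ \kappa>0}\max\bigl\{\|K_\kappa-JJ^*\|,\ \|I-J^*J\|\bigr\},
\end{equation}
where $\xi$ ranges over maps with $k$ states. This quantity is small when, on some time scale, the process remembers its macro-state and forgets everything else. Corollary~\ref{cor:two} states that, for every process and every $k$,
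\[
\tfrac13\sqrt\e\le\Delta_k\le C\sqrt\e .
\]

For reversible processes, Theorem~\ref{thm:TV} recovers the full law from the effective dynamics:
\[
\sup_{t\ge1/\kappa}\Bigl\|\mu_t-\sum_y\eta_t(y)\rho(\cdot|y)\Bigr\|_{\TV}^2\le C\sqrt\e\,\Ent(\mu_0|\rho)+C\e,
\]
where $\Ent$ is the relative entropy. On a countable space, starting from a single state $x$ therefore costs only a factor $\log(1/\rho(x))$.

\paragraph{Novelty.}
The closest earlier work known to us is that of Davies~\cite{Da}, who derived metastable sets from a fixed number of small eigenvalues of a symmetric semigroup. Perron cluster analysis~\cite{DW} treats perturbations of uncoupled chains, and the geometric approach of~\cite{GS} uses an additional hypothesis on the eigenvectors. Fornace and Lindsey~\cite{FL} construct Markovian compressions of reversible chains, with an error bound involving a nuclear-norm Nystr\"om error and the number of retained states. Kitaev~\cite{Ki} proves a dimension-free structure theorem for almost idempotent channels, under a hypothesis in a supremum-type norm which a spectral gap does not provide.

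In spectral graph theory, Lee, Oveis Gharan and Trevisan~\cite{LOT} find $k$ disjoint sets of conductance $O(k^2)\sqrt{\sigma_k}$. Under a gap of order $\log^2k$ they remove the dependence on $k$, at the price of losing a fraction of the sets. The bound of~\cite{KLLOT} is $O(k^7)\,\sigma_k/\sqrt{\sigma_{k+1}}$. The clustering results~\cite{OT,Si} need a spectral gap that grows with $k$, or assume that sets of small conductance exist. Corollary~\ref{cor:cheeger} gives $k$ sets of conductance $C\sigma_k/\sqrt{\sigma_{k+1}}$ under a gap of constant size.

We are not aware of an earlier result, even for reversible chains, in which a constant gap yields all $k$ macro-states or a reduced chain satisfying~\eqref{eq:intro}. The proof uses several known ideas. Improving an almost invariant set by smoothing and thresholding appears in Kun's work on property~(T)~\cite{Ku}, and Lemma~\ref{lem:round} is an estimate of the type used in~\cite{KLLOT}. Improving sets by minimum cuts goes back at least to~\cite{AL}. Deducing inner expansion from the stability of a set is in the spirit of~\cite{OT}.

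\paragraph{Outline of the article.}
Section~\ref{sec:setup} collects preliminaries. The coarse-graining map is constructed in Section~\ref{sec:map}. Section~\ref{sec:general} contains the general error estimates, and Section~\ref{sec:rev} those for reversible processes. Sections~\ref{sec:examples} and~\ref{sec:disc} give examples and discuss the scope of the results.

\section{Setup and preliminaries}\label{sec:setup}

\subsection{Preliminaries and notation}

Let $(\X,\rho)$ be a standard probability space. Let $e^{tL}$ be a strongly continuous semigroup of positivity-preserving operators on $L^2(\rho)$ with $e^{tL}\one=e^{tL^*}\one=\one$. These operators are contractions on every $L^p(\rho)$. If $\mu_0=f_0\rho$, then $\mu_t=f_t\rho$ with $f_t=e^{tL^*}f_0$. We write $\|f\rho\|_{\TV}=\|f\|_{L^1}$ and $\Ent(f\rho|\rho)=\int f\log f\,d\rho$. All sets are measurable.

The singular values are
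\[
\sigma_j=\inf_{W\subset\dom L,\ \dim W=j}\ \ \sup_{g\in W,\ \|g\|=1}\|Lg\|.
\]
For a contraction semigroup $\ker L=\ker L^*$. By the polar decomposition, $L$ and $L^*$ therefore have the same singular values.

We use the non-negative forms $\E(g)=-\langle g,Lg\rangle$ on $\dom L$ and $\E_*(g)=-\langle g,L^*g\rangle$ on $\dom L^*$. Let $\omega_\kappa(dx,dx')=\rho(dx)K_\kappa(x,dx')$, which has both marginals equal to $\rho$, and set
\[
\D_\kappa(f):=\langle f,(I-K_\kappa)f\rangle=\frac12\iint\bigl(f(x)-f(x')\bigr)^2d\omega_\kappa .
\]
This form is the same for $L$ and $L^*$. We abbreviate $\D:=\D_{\sigma_{k+1}}$.

\begin{lem}\label{lem:res}
For $f\in L^2(\rho)$ and $g=K_\kappa f$,
\begin{equation}\label{eq:res}
\kappa\D_\kappa(f)=\E(g)+\kappa^{-1}\|Lg\|^2,\qquad \|f-g\|^2\le\D_\kappa(f)\le\|f\|^2 .
\end{equation}
Moreover, for $g\in\dom L$,
\begin{equation}\label{eq:DE}
\D_1(g)\le2\E(g)+4\|Lg\|^2 .
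\end{equation}
The same statements hold for $L^*$ and $\E_*$.
\end{lem}
\begin{proof}
The identity follows from $f=g-\kappa^{-1}Lg$. It gives $\|f-g\|^2\le\D_\kappa(f)\le\|f\|\,\|f-g\|$, which implies both inequalities in~\eqref{eq:res}. For~\eqref{eq:DE}, use $\D_1(g)\le2\D_1(g-Lg)+2\D_1(Lg)$ and apply~\eqref{eq:res} to each term.
\end{proof}

Our theorems are invariant under a change of the unit of time. Unless stated otherwise, in the lemmas and proofs below we normalise
\[
\sigma_{k+1}=1,\qquad \sigma_k=\e<\tfrac12 .
\]
Let $R$ and $R_*$ be the spectral subspaces of $|L|$ and $|L^*|$ for the interval $[0,\e]$. Both have dimension $k$. We have $\|Lg\|\ge\|g\|$ for $g\in\dom L\cap R^\perp$. By the polar decomposition, every $f\perp R_*$ equals $Lh$ for some $h$ with $\|h\|\le\|f\|$.

\begin{lem}\label{lem:gap}
We have $\D(g)\le\e\|g\|^2$ for $g\in R\cup R_*$. There is an orthogonal projection $P_0$ of rank $k$, with $P_0\one=\one$, such that for all $f$
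\begin{equation}\label{eq:gap}
\D(P_0f)\le\min\{\e\|f\|^2,\ \D(f)\},\qquad \|f-P_0f\|^2\le2\D(f).
\end{equation}
\end{lem}
\begin{proof}
For $g\in R$ we have $\D(g)=-\langle g,K_1Lg\rangle\le\e\|g\|^2$, and likewise for $g\in R_*$. If $g=K_1f$ is orthogonal to $R$, then
\[
\|f\|^2=\|g\|^2+2\E(g)+\|Lg\|^2\le2\E(g)+2\|Lg\|^2=2\D(f).
\]
Such $f$ form a closed subspace of codimension at most $k$. By the min-max principle, the self-adjoint operator $I-\frac12(K_1+K_1^*)$ has exactly $k$ eigenvalues in $[0,\e]$, and the rest of its spectrum lies in $[\frac12,1]$. Let $P_0$ be its spectral projection for $[0,\e]$.
\end{proof}

\subsection{The effective dynamics}

Put $\Pi:=JJ^*$ and $\E_N(u):=-\langle u,Nu\rangle$. Since $0\le\Pi\le I$,
\begin{equation}\label{eq:var}
\|(I-\Pi)f\|^2\le\langle f,(I-\Pi)f\rangle=\sum_y\hat\rho(y)\Var_{\rho(\cdot|y)}(f).
\end{equation}

\begin{lem}\label{lem:N}
The matrix $N$ is a Markov generator with stationary measure $\hat\rho$, and it is reversible if $L$ is. Furthermore $|N(y,y)|\le\|N\|$, and
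\[
\kappa\D_\kappa(Ju)\le\E_N(u),\qquad \|Nu\|^2\le2\|N\|\,\E_N(u).
\]
\end{lem}
\begin{proof}
The matrix $J^*K_\kappa J$ and its adjoint preserve positivity and constants, and they coincide if $L=L^*$. This gives the first claims. The diagonal bound follows by testing with $\one_{\{y\}}$. Next, $\E_N(u)=\kappa(\|u\|^2-\|Ju\|^2)+\kappa\D_\kappa(Ju)$ and $\|J\|\le1$. Finally, by the Cauchy--Schwarz inequality,
\[
(Nu)(y)^2\le|N(y,y)|\sum_{y'}N(y,y')\bigl(u(y')-u(y)\bigr)^2,
\]
and the $\hat\rho$-average of the last sum is $2\E_N(u)$.
\end{proof}

\section{Construction of the coarse-graining map}\label{sec:map}

\begin{defi}
A coarse-graining map with $k$ states is \emph{$M$-admissible} if there are sets $S_y$ of positive measure, called \emph{cores}, such that $\xi_y=1$ on $S_y$ and
\begin{align}
\D(\one_{S_y})+\|\xi_y-\one_{S_y}\|_{L^1}&\le M\e\,\rho(S_y)&&\text{for all }y\in\Y,\tag{A1}\label{A1}\\
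\sum_y\hat\rho(y)\Var_{\rho(\cdot|y)}(f)&\le M\,\D(f)&&\text{for all }f\in L^2(\rho).\tag{A2}\label{A2}
\end{align}
\end{defi}

Condition~\eqref{A1} says that each macro-state is rarely left on the fast time scale. Condition~\eqref{A2} is a conditional Poincar\'e inequality. It takes over the role of the log-Sobolev assumption in~\cite{HS}.

\begin{theorem}\label{thm:map}
There are universal constants $\e_0>0$ and $M<\infty$ such that an $M$-admissible map exists whenever $\e\le\e_0$. If $\rho$ has no atoms, the map can be chosen deterministic.
\end{theorem}

\begin{rem}[Deterministic maps for chains]
Give each state its most likely label, breaking ties by the order on $\Y$. The resulting level sets satisfy $\one_{S_y}\le\one_{\Lambda_y}\le k\xi_y$, so this deterministic map is $kM$-admissible. Randomisation is thus needed only to make the constants independent of $k$.
\end{rem}

\begin{rem}[Uniqueness]
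Admissible maps are essentially unique; compare~\cite{Si}. Let $\xi,\xi'$ be $M$-admissible with $2M^2\e<1$. Fix a core $S_y$ of $\xi$, let $p(y')=\rho(\xi'_{y'}\one_{S_y})/\rho(\xi'_{y'})$, and let $I_y=\{y':p(y')>\frac12\}$. Applying~\eqref{A2} for $\xi'$ to $\one_{S_y}$ gives
\[
\Bigl\|\one_{S_y}-\sum_{y'\in I_y}\xi'_{y'}\Bigr\|_{L^1}=\sum_{y'}\rho(\xi'_{y'})\min\{p(y'),1-p(y')\}\le2M^2\e\,\rho(S_y).
\]
The $k$ sets $I_y$ are therefore non-empty. They are also disjoint, hence singletons.
\end{rem}

Let $w$ be the symmetrisation of $\omega_1$. We write
\[
w(A,B):=w(A\times B),\qquad \partial A:=w(A,A^c)=\D(\one_A),\qquad \beta:=2^{-9}.
\]
The proof of Theorem~\ref{thm:map} has three parts. We show that a set whose boundary cannot be reduced cheaply has boundary of order $\e$. We use this to select the cores one at a time. We then distribute the remaining mass among the cores along a flow.

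\begin{lem}\label{lem:round}
For every set $S$ and every $g\in L^2(\rho)$ there is $s\in[\frac12,\frac34]$ such that $A=\{g>s\}$ satisfies
\[
\rho(A\triangle S)\le16\|g-\one_S\|^2,\qquad \partial A\le16\D(g)+12\,\D(g)^{1/2}\|g-\one_S\|.
\]
This holds for any symmetric measure $w$ with marginals $\rho$ and its Dirichlet form $\D$.
\end{lem}
\begin{proof}
For any such $s$ we have $|g-\one_S|\ge\frac14$ on $A\triangle S$, which gives the first bound. Let $\bar g$ be $g$ truncated to $[\frac12,\frac34]$, and let $d=|g(x)-g(x')|$. If $\bar g(x)\ne\bar g(x')$, the segment between $g(x)$ and $g(x')$ meets $[\frac12,\frac34]$, so $d+|g(x)-\one_S(x)|\ge\frac14$. Hence in all cases
\[
|\bar g(x)-\bar g(x')|\le4d\,\bigl(d+|g(x)-\one_S(x)|\bigr).
\]
The co-area formula and the Cauchy--Schwarz inequality give
\[
\int_{1/2}^{3/4}\partial\{g>s\}\,ds=\frac12\iint|\bar g(x)-\bar g(x')|\,dw\le4\D(g)+2\sqrt{2\D(g)}\,\|g-\one_S\|.
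\]
Choose $s$ for which the integrand is at most its average.
\end{proof}

The next lemma is where the spectral gap enters. It involves only one set, which is why no dependence on $k$ appears.

\begin{lem}\label{lem:improve}
If $\partial S\le\partial A+8\beta\,\rho(A\triangle S)$ for every set $A$, then $\partial S\le C_0\e\,\rho(S)$ with $C_0=35^2$.
\end{lem}
\begin{proof}
Let $g=P_0\one_S$. By~\eqref{eq:gap}, $\D(g)\le\e\rho(S)$ and $\|g-\one_S\|^2\le2\partial S$. With $A$ from Lemma~\ref{lem:round},
\[
\partial S\le16\e\rho(S)+12\sqrt{2\e\rho(S)\,\partial S}+\tfrac12\partial S .
\]
We may assume $\rho(S)>0$. Then $z=(\partial S/\e\rho(S))^{1/2}$ satisfies $z^2\le32+34z$, so $z\le35$.
\end{proof}

\begin{lem}\label{lem:cores}
If $\e$ is below a universal constant, there are disjoint sets $S_1,\dots,S_n$ of positive measure, with $1\le n\le k$ and complement $Z=\X\setminus\bigcup_yS_y$, such that
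\begin{align}
\partial S_y&\le2C_0\e\,\rho(S_y),\label{C1}\\
w(B,S_y\setminus B)&\ge\tfrac\beta4\rho(B)&&\text{for }B\subset S_y\text{ with }\rho(B)\le\tfrac12\rho(S_y),\label{C2}\\
\partial B&\ge\beta\rho(B)&&\text{for }B\subset Z.\label{C3}
\end{align}
\end{lem}
\begin{proof}
We begin with two observations. First, for sets $T\subset Z$ and $a>0$, the functional $\partial A+a\rho(A\triangle T)$ attains its minimum over $A\subset Z$. Indeed,
\[
\varphi\mapsto\frac12\iint|\varphi(x)-\varphi(x')|\,dw+a\int|\varphi-\one_T|\,d\rho
\]
is convex and continuous on $L^2(\rho)$, so it has a minimiser in the weakly compact set $\{0\le\varphi\le\one_Z\}$. Its value at $\varphi$ is the average of its values at $\one_{\{\varphi>s\}}$ over $s\in(0,1)$. Hence some level set is a minimiser as well.

Second, call $T$ a \emph{candidate} if $\rho(T)>0$ and $\partial T\le\beta\rho(T)$. The measures of all candidates are bounded away from zero. To see this, let $(\phi_j)$ be an orthonormal basis of $\ran P_0$. By~\eqref{eq:gap},
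\[
(1-2\beta)\rho(T)\le\|P_0\one_T\|^2\le\rho(T)\int_T\sum_j\phi_j^2\,d\rho,
\]
and $\sum_j\phi_j^2$ is integrable. This bound is used only for termination.

We now choose the sets inductively, maintaining~\eqref{C1}, \eqref{C2} and
\begin{equation}\label{eq:stable}
w(B,S_y^c)\le w(B,S_y\setminus B)+\tfrac\beta2\rho(B)\qquad\text{for all }B\subset S_y .
\end{equation}
Let $Z$ be the complement of the sets chosen so far. If $Z$ contains no candidate, then~\eqref{C3} holds and we stop. This does not happen at the start, because $\X$ is a candidate.

For any set $A$, summing~\eqref{eq:stable} with $B=A\cap S_y$ gives
\[
w(A\setminus Z,Z)\le w(A\setminus Z,A^c)+\tfrac\beta2\rho(A\setminus Z).
\]
Therefore
\begin{equation}\label{eq:uncross}
\partial(A\cap Z)=w(A\cap Z,A^c)+w(A\cap Z,A\setminus Z)\le\partial A+\tfrac\beta2\rho(A\setminus Z).
\end{equation}

Given a candidate $T\subset Z$, let $T'$ minimise $\partial A+8\beta\rho(A\triangle T)$ over $A\subset Z$. Comparison with $T$ gives $\rho(T'\triangle T)\le\frac18\rho(T)$. For an arbitrary set $A$, comparison with $A\cap Z$ and~\eqref{eq:uncross} give
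\[
\partial T'\le\partial(A\cap Z)+8\beta\rho\bigl((A\cap Z)\triangle T'\bigr)\le\partial A+8\beta\rho(A\triangle T').
\]
By Lemma~\ref{lem:improve}, $\partial T'\le C_0\e\rho(T')$.

Next let $S$ minimise $\partial A+\frac\beta2\rho(A\triangle T')$ over $A\subset Z$. Comparison with $T'$ gives $\partial S\le\partial T'$ and, for small $\e$,
\[
\rho(S\triangle T')\le2\beta^{-1}C_0\e\,\rho(T')\le\tfrac18\rho(T').
\]
Thus $0<\rho(S)\le\frac{81}{64}\rho(T)$, and $S$ satisfies~\eqref{C1}. Comparison with $S\setminus B$ shows that $S$ satisfies~\eqref{eq:stable}, because $\partial S-\partial(S\setminus B)=w(B,S^c)-w(B,S\setminus B)$.

If $S$ also satisfies~\eqref{C2}, we add it to the list. Otherwise let $B$ violate~\eqref{C2}. By~\eqref{eq:stable},
\[
\partial B\le2w(B,S\setminus B)+\tfrac\beta2\rho(B)\le\beta\rho(B).
\]
So $B\subset Z$ is a candidate with $\rho(B)\le\frac23\rho(T)$, and we repeat the step with $B$ in place of $T$. By the second observation this can happen only finitely often.

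It remains to bound the length of the list. By~\eqref{C1}, every $f=\sum_yu_y\one_{S_y}$ satisfies
\[
\D(f)\le2\sum_yu_y^2\,\partial S_y\le4C_0\e\|f\|^2 .
\]
If $8C_0\e<1$, then~\eqref{eq:gap} shows that $P_0$ is injective on these functions. Hence at most $k$ sets are chosen.
\end{proof}

\begin{lem}\label{lem:extend}
Given the sets of Lemma~\ref{lem:cores}, there is a coarse-graining map with $n$ states such that $\xi_y=1$ on $S_y$, $\|\xi_y-\one_{S_y}\|_{L^1}\le\beta^{-2}\partial S_y$, and~\eqref{A2} holds with a universal constant $M_0$.
\end{lem}
\begin{proof}
For bounded $\varphi$ vanishing outside $Z$, the co-area formula and~\eqref{C3} give
\[
\Bigl|\int\varphi\,d\rho\Bigr|\le\frac1{2\beta}\iint|\varphi(x)-\varphi(x')|\,dw .
\]
By the Hahn--Banach theorem in $L^1(w)$, there is $F$ with $|F|\le1/\beta$ such that $\int\varphi\,d\rho=\frac12\iint F(x,x')(\varphi(x)-\varphi(x'))\,dw$ for all these $\varphi$. Since $w$ is symmetric, we may take $F$ antisymmetric. The measure $\nu:=F_+w$ satisfies $\nu\le w/\beta$, and its marginals satisfy $\nu_1-\nu_2=\rho$ on $Z$. As $\nu_1\le\rho/\beta$,
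\begin{equation}\label{eq:flow}
\rho\le\nu_1\quad\text{and}\quad\nu_2\le(1-\beta)\nu_1\qquad\text{on }Z .
\end{equation}

Write $\nu(dx,dx')=\nu_1(dx)G(x,dx')$. Let $(W_m)_{m\ge0}$ be the chain with $W_0\sim\rho$ that moves according to $G$ while in $Z$, and stays put outside $Z$. By~\eqref{eq:flow} and induction, the law of $W_m$ restricted to $Z$ is at most $(1-\beta)^m\nu_1$. Consequently
\begin{equation}\label{eq:step}
\mathbb P\bigl(W_m\in Z,\ (W_m,W_{m+1})\in\cdot\,\bigr)\le\beta^{-1}(1-\beta)^m\,w .
\end{equation}
The chain therefore stops almost surely, at a point $W_\infty\notin Z$. Define
\[
\xi_y(x):=\mathbb P(W_\infty\in S_y\mid W_0=x).
\]
Summing~\eqref{eq:step} over $m$ gives $\int_Z\xi_y\,d\rho\le\beta^{-2}w(Z,S_y)\le\beta^{-2}\partial S_y$. It also shows that the law of $W_\infty$ is at most $(1+\beta^{-2})\rho$. By~\eqref{eq:step} and Minkowski's inequality,
\[
\bigl(\mathbb E|f(W_0)-f(W_\infty)|^2\bigr)^{1/2}\le\sum_{m\ge0}(1-\beta)^{m/2}\bigl(2\D(f)/\beta\bigr)^{1/2}\le\bigl(8\beta^{-3}\D(f)\bigr)^{1/2}.
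\]

Cheeger's inequality~\cite{LS} states that a reversible Markov kernel has spectral gap at least $h^2/2$ if the stationary flow out of each set of probability $p\le\frac12$ is at least $hp$. Apply it to the kernel of $w$ on $S_y$, with exits suppressed. Writing $b_y$ for the mean of $f$ on $S_y$, we obtain from~\eqref{C2}
\[
\sum_y\int_{S_y}(f-b_y)^2d\rho\le32\beta^{-2}\D(f).
\]
Let $Y$ be the index of the set containing $W_\infty$. The left-hand side of~\eqref{A2} is at most
\[
\mathbb E|f(W_0)-b_Y|^2\le2\mathbb E|f(W_0)-f(W_\infty)|^2+2\mathbb E|f(W_\infty)-b_Y|^2\le M_0\D(f),
\]
with $M_0=16\beta^{-3}+64\beta^{-2}(1+\beta^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
Take the map from Lemma~\ref{lem:extend}. If $n<k$, some non-zero $f\in R$ has $J^*f=0$. Then~\eqref{eq:var}, \eqref{A2} and Lemma~\ref{lem:gap} give $\|f\|^2\le M_0\e\|f\|^2$, which is impossible for $\e<1/M_0$. So $n=k$. Condition~\eqref{A1} follows from~\eqref{C1} and Lemma~\ref{lem:extend}.

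Suppose $\rho$ has no atoms. By the Dvoretzky--Wald--Wolfowitz theorem~\cite{DWW}, for any finite family of integrable functions $h$ there is a partition $(Z_y)$ of $Z$ with $\int_{Z_y}h\,d\rho=\int_Z\xi_yh\,d\rho$ for all $y$ and $h$. Apply this to the products $\phi_i\phi_j$ of basis functions of $\ran P_0$, a space which contains the constants. The deterministic map with level sets $S_y\cup Z_y$ still satisfies~\eqref{A1}, and the left-hand side of~\eqref{A2} is unchanged for $f\in\ran P_0$. For general $f$ it is therefore at most
\[
2M_0\D(P_0f)+2\|f-P_0f\|^2\le(2M_0+4)\D(f).\qedhere
\]
\end{proof}

\section{General error estimates}\label{sec:general}

We now show that every admissible map has an accurate effective dynamics. Together with Theorem~\ref{thm:map} this proves~\eqref{eq:intro}.

\begin{theorem}\label{thm:L2}
For every $M$ there are $\e_1>0$ and $C<\infty$, depending only on $M$, such that the following holds. Let $\e\le\e_1$, let $\xi$ be $M$-admissible, and define $N$ by~\eqref{eq:eff} with $\kappa=\sqrt{\sigma_k\sigma_{k+1}}$. Then
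\begin{gather}
\|I-J^*J\|\le C\e,\qquad\|K_\kappa-JJ^*\|\le C\sqrt\e,\label{eq:loc}\\
\sup_{t\ge0}\bigl\|e^{tL}J-Je^{tN}\bigr\|\le C\sqrt\e,\label{eq:main}\\
|\sigma_j(N)-\sigma_j|\le C\sqrt\e\,\sigma_j\qquad(1\le j\le k).\label{eq:rates}
\end{gather}
In particular, if $\mu_0=f_0\rho$ and $\eta_0=\hat\mu_0$, then for all $t\ge0$
\begin{equation}\label{eq:chi}
\|\hat\mu_t-\eta_t\|_{\TV}^2\le\sum_y\frac{(\hat\mu_t(y)-\eta_t(y))^2}{\hat\rho(y)}\le C\e\,\|f_0-1\|^2 .
\end{equation}
\end{theorem}

\begin{cor}\label{cor:two}
With a universal constant $C$ and no restriction on $\e$, the quantity~\eqref{eq:Delta} satisfies $\frac13\sqrt\e\le\Delta_k\le C\sqrt\e$.
\end{cor}
\begin{proof}
For small $\e$ the upper bound follows from Theorem~\ref{thm:map} and~\eqref{eq:loc}. Otherwise it follows from $\Delta_k\le2$.

For the lower bound, suppose the maximum in~\eqref{eq:Delta} is at most $\delta$ for some $\xi$ and $\kappa$. We show $\sqrt\e\le3\delta$, and may assume $0<\delta\le\frac13$. Put $g=K_\kappa f$, so that $Lg=\kappa(g-f)$.

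If $f\in\ker J^*$, then $\|g\|\le\delta\|f\|$ and hence $\|Lg\|\ge\kappa(\delta^{-1}-1)\|g\|$. These $g$ form a subspace of $\dom L$ of codimension $k$, so $\sigma_{k+1}\ge\kappa(1-\delta)/\delta$.

The space $\ran J$ has dimension $k$, and on it $\|\Pi f-f\|\le\delta\|f\|$. There $\|g-f\|\le2\delta\|f\|$, so $\sigma_k\le2\kappa\delta/(1-2\delta)$. Therefore
\[
\e\le\frac{2\delta^2}{(1-\delta)(1-2\delta)}\le9\delta^2 .\qedhere
\]
\end{proof}

In the rest of this section $\kappa=\sqrt\e$, constants depend only on $M$, and $\e$ is small in terms of $M$. The first lemma contains~\eqref{eq:loc}.

\begin{lem}\label{lem:loc}
Let $P_R$ and $P_{R_*}$ be the orthogonal projections onto $R$ and $R_*$. Then
\[
\|I-J^*J\|+\|N\|\le C\e,\qquad\|P_R-\Pi\|+\|P_{R_*}-\Pi\|+\|K_\kappa-\Pi\|\le C\sqrt\e .
\]
\end{lem}
\begin{proof}
By~\eqref{A1}, $\|Ju\|^2\ge\sum_yu(y)^2\rho(S_y)\ge(1-M\e)\|u\|^2$. So $\|I-J^*J\|\le M\e$, and $\Pi$ is within $M\e$ of the orthogonal projection $P_J$ onto the $k$-dimensional space $\ran J$.

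By~\eqref{eq:var}, \eqref{A2} and Lemma~\ref{lem:gap}, we have $\|(I-\Pi)P_R\|\le\sqrt{M\e}$. Since $P_R$ and $P_J$ are orthogonal projections of the same finite rank, $\|P_R-P_J\|=\|(I-P_J)P_R\|$. This bounds $\|P_R-\Pi\|$, and the same argument applies to $R_*$.

For $f\in R$ we have $\|K_\kappa f-f\|=\kappa^{-1}\|K_\kappa Lf\|\le\sqrt\e\|f\|$. For $f\perp R_*$, write $f=Lh$ with $\|h\|\le\|f\|$. Then $\|K_\kappa f\|=\kappa\|K_\kappa h-h\|\le\sqrt\e\|f\|$ by~\eqref{eq:res}. Each term in
\[
K_\kappa-\Pi=(K_\kappa-I)P_R+(P_R-\Pi)+K_\kappa(I-P_{R_*})+K_\kappa(P_{R_*}-P_R)
\]
thus has norm at most $C\sqrt\e$. Finally, $N=\kappa J^*(K_\kappa-\Pi)J+\kappa((J^*J)^2-I)$ has norm at most $C\e$.
\end{proof}

Without reversibility, fast modes may oscillate with almost no damping. We separate them from the slow modes, and show that a slow mode cannot move without dissipating.

\begin{lem}\label{lem:slow}
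There is a projection $P$ of rank $k$ that commutes with $e^{tL}$ and satisfies $\|P-\Pi\|\le C\sqrt\e$. The space $U=\ran P^*$ lies in $\dom L^*$, and
\[
\|L^*g\|^2\le C\e\,\E_*(g),\qquad\D(g)\le C\,\E_*(g)\qquad\text{for all }g\in U .
\]
\end{lem}
\begin{proof}
Let $P$ be the Riesz projection of $K_\kappa$ for the circle $|z-1|=\frac12$. On this circle the resolvent of $P_J$ has norm at most $2$. Since $\|K_\kappa-P_J\|\le C\sqrt\e$, the resolvent identity gives $\|P-P_J\|\le C\sqrt\e$, and so $P$ has rank $k$. It commutes with the semigroup because $K_\kappa$ does. The finite-dimensional space $U$ is invariant under $e^{tL^*}$. Hence it lies in $\dom L^*$ and is invariant under $L^*$.

We claim that
\begin{equation}\label{eq:flux}
\|J^*(K_1^*-I)f\|^2\le C\e\,\D(f)\qquad\text{for all }f\in L^2(\rho).
\end{equation}
Write $\bar f_y=\rho(f|y)$. Since $\omega_1$ has equal marginals,
\[
\langle f,(K_1-I)\xi_y\rangle=\iint\bigl(f(x)-\bar f_y\bigr)\bigl(\xi_y(x')-\xi_y(x)\bigr)\,d\omega_1 .
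\]
By~\eqref{A1}, $\iint|\xi_y(x')-\xi_y(x)|\,d\omega_1\le2M\e\hat\rho(y)$. The Cauchy--Schwarz inequality then gives
\[
\sum_y\frac{\langle f,(K_1-I)\xi_y\rangle^2}{\hat\rho(y)}\le2M\e\sum_y\iint\bigl(\xi_y(x)+\xi_y(x')\bigr)\bigl(f(x)-\bar f_y\bigr)^2d\omega_1 .
\]
In the terms with $\xi_y(x')$ use $(f(x)-\bar f_y)^2\le2(f(x)-f(x'))^2+2(f(x')-\bar f_y)^2$. By~\eqref{A2}, the sum on the right is at most $(3M+4)\D(f)$. This proves~\eqref{eq:flux}.

For $h\in U$ we have $h=P^*h$. Using~\eqref{eq:flux} and $\D(h)\le\|h\|^2$,
\[
\|h\|\le\|J^*h\|+C\sqrt\e\|h\|\le\|J^*K_1^*h\|+C\sqrt\e\|h\|.
\]
So $\|h\|\le2\|J^*K_1^*h\|$. Take $h=L^*g$, for which $K_1^*h=(K_1^*-I)g$. Then~\eqref{eq:flux} and~\eqref{eq:DE} give
\[
\|L^*g\|^2\le C\e\,\D(g)\le C\e\bigl(2\E_*(g)+4\|L^*g\|^2\bigr).
\]
Absorbing the last term proves the first bound. The second then follows from~\eqref{eq:DE}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
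Put $H:=K_\kappa J$. It maps into $\dom L$, and $\|H-J\|\le C\sqrt\e$ by Lemma~\ref{lem:loc}. From $LK_\kappa=\kappa(K_\kappa-I)$ and~\eqref{eq:eff} we obtain the identity
\begin{equation}\label{eq:residual}
LH-HN=-\kappa(I-K_\kappa)(J-H)+\kappa K_\kappa(I-\Pi)H .
\end{equation}
We bound this residual by the dissipations of the two evolutions.

By~\eqref{eq:DE}, \eqref{eq:res}, $\kappa\le1$ and Lemma~\ref{lem:N},
\[
\D(Hu)\le2\E(Hu)+4\|LHu\|^2\le4\kappa\D_\kappa(Ju)\le4\E_N(u).
\]
Also $J-H=-\kappa^{-1}JN-(I-\Pi)H$, and $\|Nu\|^2\le C\e\,\E_N(u)$ by Lemmas~\ref{lem:N} and~\ref{lem:loc}. With~\eqref{eq:var} and~\eqref{A2} this gives
\[
\|(J-H)u\|^2\le C\,\E_N(u).
\]
For $g\in U$, Lemma~\ref{lem:slow} gives
\[
\kappa\|(I-K_\kappa^*)g\|=\|K_\kappa^*L^*g\|\le C\sqrt\e\,\E_*(g)^{1/2},
\]
and therefore
\[
\D(K_\kappa^*g)\le2\D(g)+2\|(I-K_\kappa^*)g\|^2\le C\,\E_*(g).
\]
Now pair~\eqref{eq:residual} with $g$. For the second term use the Cauchy--Schwarz inequality for the non-negative form $I-\Pi$, followed by~\eqref{A2}. We arrive at
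\begin{equation}\label{eq:form}
|\langle g,(LH-HN)u\rangle|\le C\sqrt\e\;\E_*(g)^{1/2}\,\E_N(u)^{1/2}\qquad(g\in U).
\end{equation}

Let $g_s=e^{sL^*}g\in U$ and $u_s=e^{sN}u$. Differentiating the squared norms shows that $\int_0^\infty\E_*(g_s)\,ds\le\frac12\|g\|^2$ and $\int_0^\infty\E_N(u_s)\,ds\le\frac12\|u\|^2$. By Duhamel's formula, \eqref{eq:form} and the Cauchy--Schwarz inequality in time,
\[
\bigl|\langle g,(e^{tL}H-He^{tN})u\rangle\bigr|=\Bigl|\int_0^t\langle g_{t-s},(LH-HN)u_s\rangle\,ds\Bigr|\le C\sqrt\e\,\|g\|\,\|u\|.
\]
Hence $\|P(e^{tL}H-He^{tN})\|\le C\sqrt\e$. Since $P$ commutes with $e^{tL}$, we also have
\[
\|(I-P)(e^{tL}H-He^{tN})\|\le2\|(I-P)H\|\le C\sqrt\e .
\]
Adding these bounds and replacing $H$ by $J$ proves~\eqref{eq:main}. Applying the adjoint of~\eqref{eq:main} to $f_0-1$ gives the second inequality in~\eqref{eq:chi}. The first is the Cauchy--Schwarz inequality.

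It remains to prove~\eqref{eq:rates}. Let $K^N_\sigma=\sigma(\sigma-N)^{-1}$. Taking the Laplace transform of~\eqref{eq:main},
\begin{equation}\label{eq:laplace}
\|K_\sigma J-JK_\sigma^N\|\le C\sqrt\e\qquad\text{for every }\sigma>0 .
\end{equation}
Fix $\sigma>\sigma_j(N)$ and a $j$-dimensional space on which $\|Nv\|\le\sigma\|v\|$. For $v$ in this space put $u=v-\sigma^{-1}Nv$ and $g=K_\sigma Ju$. Then $K_\sigma^Nu=v$ and $\|u\|\le2\|v\|$, so $\|g-Jv\|\le C\sqrt\e\|v\|$. Consequently
\[
\|g\|\ge(1-C\sqrt\e)\|v\|,\qquad\|Lg\|=\|JNv+\sigma(g-Jv)\|\le(1+C\sqrt\e)\sigma\|v\|.
\]
The map $v\mapsto g$ is linear and injective, so $\sigma_j\le(1+C\sqrt\e)\sigma_j(N)$.

For the reverse inequality, use the adjoint of~\eqref{eq:laplace} and repeat the argument with $(L^*,N^*,J^*)$ in place of $(N,L,J)$. The $j$-dimensional space can be chosen inside $R_*$, where $\|J^*v\|\ge(1-C\sqrt\e)\|v\|$ by Lemma~\ref{lem:loc}.
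\end{proof}

\section{Estimates for reversible processes}\label{sec:rev}

The factor $\|f_0-1\|^2$ in~\eqref{eq:chi} is large if the process starts in a set of small stationary measure. For reversible processes the initial relative entropy is enough, at the price of a smaller power of $\e$.

\begin{theorem}\label{thm:TV}
In the setting of Theorem~\ref{thm:L2} assume $L=L^*$. Let $\Ent(\mu_0|\rho)<\infty$, and let $\eta$ solve~\eqref{eq:eff} with $\eta_0(y)=\mu_0(K_\kappa\xi_y)$. Then, with $C$ depending only on $M$,
\[
\sup_{t\ge1/\kappa}\Bigl\|\mu_t-\sum_y\eta_t(y)\rho(\cdot|y)\Bigr\|_{\TV}^2\le C\sqrt\e\,\Ent(\mu_0|\rho)+C\e .
\]
\end{theorem}

Here $\eta_0$ is the law of the label at the first observation time. Before the proof we record a consequence of Theorem~\ref{thm:map} for graph partitioning.

\begin{cor}\label{cor:cheeger}
Let $L=Q-I$ for a reversible transition kernel $Q$. If $\sigma_k/\sigma_{k+1}$ is below a universal constant, there are disjoint sets $A_1,\dots,A_k$ of positive measure such that, with a universal $C$,
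\[
\frac1{\rho(A_y)}\int_{A_y}Q(x,A_y^c)\,\rho(dx)\le C\frac{\sigma_k}{\sqrt{\sigma_{k+1}}}\qquad\text{for all }y .
\]
\end{cor}
\begin{proof}
Here we do not rescale time. Let $S_y$ be the cores from Theorem~\ref{thm:map}, and let $g_y=K_{\sigma_{k+1}}\one_{S_y}$. By~\eqref{eq:res} and~\eqref{A1},
\[
\E(g_y)\le M\sigma_k\rho(S_y),\qquad\|g_y-\one_{S_y}\|^2\le M\e\rho(S_y).
\]
Apply Lemma~\ref{lem:round} with the measure $\rho(dx)Q(x,dx')$, whose Dirichlet form is $\E$. The resulting sets $A_y\subset\{g_y>\frac12\}$ are disjoint, because $g_y\ge0$ and $\sum_yg_y\le1$. For small $\e$ they have measure at least $\frac12\rho(S_y)$. Their boundary is at most $C(\sigma_k+\sqrt{\sigma_k\e})\rho(S_y)$. The claim follows since $\sigma_{k+1}\le2$.
\end{proof}

The proof of Theorem~\ref{thm:TV} uses two lemmas. The first is a variant of the inequality of~\cite{HPST}, with the relative entropy replaced by a bounded divergence. This change is what allows a Poincar\'e inequality to suffice.

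\begin{lem}\label{lem:FIR}
Let $p_t$ and $\eta_t$ be $C^1$ curves of positive probability vectors on $\Y$ with $p_0=\eta_0$. Suppose $\partial_t\eta=N^T\eta$ and $\partial_tp(y)=\sum_{y'}(j(y',y)-j(y,y'))$ for continuous fluxes $j\ge0$. Then
\[
\|p_t-\eta_t\|_{\TV}^2\le72\int_0^t\sum_{y\ne y'}\Bigl(\sqrt{j_s(y,y')}-\sqrt{p_s(y)N(y,y')}\Bigr)^2ds .
\]
\end{lem}
\begin{proof}
Let $r=(p-\eta)/(p+\eta)\in[-1,1]$ and $\Theta=\sum_y(p+\eta)r^2$, so that $\|p-\eta\|_{\TV}^2\le2\Theta$. The partial derivatives of $\Theta$ with respect to $p$ and $\eta$ are $a:=2r-r^2$ and $-2r-r^2$. For a pair $y\ne y'$ write $j=j(y,y')$, $n=p(y)N(y,y')$ and $d=|r(y')-r(y)|\le2$. Then
\[
\partial_t\Theta=\sum_{y\ne y'}\Bigl[(j-n)\bigl(a(y')-a(y)\bigr)-\bigl(p(y)+\eta(y)\bigr)N(y,y')\,d^2\Bigr]\le\sum_{y\ne y'}\bigl[4|j-n|d-nd^2\bigr].
\]
If $j<4n$, the last bracket is at most $4(j-n)^2/n\le36(\sqrt j-\sqrt n)^2$. If $j\ge4n$, it is at most $8j\le32(\sqrt j-\sqrt n)^2$. Integrating in time gives the claim.
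\end{proof}

\begin{lem}\label{lem:diss}
If $L=L^*$, then $\int_0^\infty\D_\sigma(\sqrt{f_t})\,dt\le\Ent(\mu_0|\rho)/(2\sigma)$ for every $\sigma>0$.
\end{lem}
\begin{proof}
For a probability measure $\nu$ and $f\ge0$,
\[
\nu(f\log f)-\nu(f)\log\nu(f)\ge\Var_\nu(\sqrt f).
\]
This follows from $f\log f\ge2f-2\sqrt f$ after normalising $\nu(f)=1$. Apply it to the transition probabilities at time $h=1/(2\sigma)$ and integrate against $\rho$. Since $1-e^{-\lambda/\sigma}\ge\lambda/(\sigma+\lambda)$ for $\lambda\ge0$, the spectral theorem gives
\[
\Ent(\mu_t|\rho)-\Ent(\mu_{t+h}|\rho)\ge\bigl\langle\sqrt{f_t},(I-e^{2hL})\sqrt{f_t}\bigr\rangle\ge\D_\sigma(\sqrt{f_t}).
\]
The integral of the left-hand side over $t\ge0$ is at most $h\Ent(\mu_0|\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TV}]
Write $\Ent_0=\Ent(\mu_0|\rho)$. Replacing $\mu_0$ by $(1-a)\mu_0+a\rho$ does not increase $\Ent_0$. Letting $a\to0$ at the end, we may assume that $f_0$ is bounded below by a positive constant. Define
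\[
p_t(y):=\mu_t(K_\kappa\xi_y),\qquad j_t(y,y'):=\kappa\,\mu_t(\xi_yK_\kappa\xi_{y'}).
\]
Then $\partial_tp_t(y)=\kappa(p_t(y)-\hat\mu_t(y))=\sum_{y'}(j_t(y',y)-j_t(y,y'))$, so Lemma~\ref{lem:FIR} applies.

We estimate its integrand, omitting the index $t$. Let $\bar f_y=\rho(f|y)$. For $g\ge0$ and a probability measure $\nu$ we have $\nu\bigl((g-\nu(g^2)^{1/2})^2\bigr)\le2\Var_\nu(g)$. Hence~\eqref{A2} gives
\begin{equation}\label{eq:hell}
\sum_y\int\xi_y\Bigl(\sqrt f-\sqrt{\bar f_y}\Bigr)^2d\rho\le2M\,\D(\sqrt f).
\end{equation}
For $y\ne y'$, the numbers $\sqrt{j(y,y')}$ and $\sqrt{\hat\mu(y)N(y,y')}$ are the norms of $\sqrt f$ and $\sqrt{\bar f_y}$ in $L^2(\kappa\,\xi_y\,(K_\kappa\xi_{y'})\,\rho)$. The reverse triangle inequality and~\eqref{eq:hell} therefore give
\[
\sum_{y\ne y'}\Bigl(\sqrt{j(y,y')}-\sqrt{\hat\mu(y)N(y,y')}\Bigr)^2\le2M\kappa\,\D(\sqrt f).
\]
Similarly, $\sqrt{p(y)}$ and $\sqrt{\hat\mu(y)}$ are the norms of $\sqrt{f(x)}$ and $\sqrt{f(x')}$ in $L^2(\xi_y(x')\,\omega_\kappa)$. Since $|N(y,y)|\le C\e$,
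\[
\sum_{y\ne y'}N(y,y')\Bigl(\sqrt{\hat\mu(y)}-\sqrt{p(y)}\Bigr)^2\le C\e\,\D_\kappa(\sqrt f).
\]
Lemmas~\ref{lem:FIR} and~\ref{lem:diss} now yield
\begin{equation}\label{eq:p}
\sup_{t\ge0}\|p_t-\eta_t\|_{\TV}^2\le C(\kappa+\e/\kappa)\Ent_0\le C\sqrt\e\,\Ent_0 .
\end{equation}

It remains to reconstruct $\mu_t$. Write $\iota q=\sum_yq(y)\rho(\cdot|y)$. For $t\ge1/\kappa$, Lemma~\ref{lem:diss} provides $s\in[t-1/\kappa,t]$ with $\D(\sqrt{f_s})\le\kappa\Ent_0$. By~\eqref{eq:hell} and the Cauchy--Schwarz inequality, $\|\mu_s-\iota\hat\mu_s\|_{\TV}\le C\sqrt{\kappa\Ent_0}$.

For $r,\lambda\ge0$ we have $1-e^{-r\lambda}\le(1+r)\lambda/(1+\lambda)$. With~\eqref{A1} this gives
\[
\|e^{rL}\xi_y-\xi_y\|_{L^1}\le2\|\xi_y-\one_{S_y}\|_{L^1}+2\langle\one_{S_y},(I-e^{rL})\one_{S_y}\rangle\le2M\e(1+r)\hat\rho(y).
\]
The semigroup contracts $L^1$, so
\begin{equation}\label{eq:recon}
\|\mu_{s+r}-\iota\hat\mu_s\|_{\TV}\le C\sqrt{\kappa\Ent_0}+C\e(1+r)\qquad(r\ge0).
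\end{equation}
Now $p_t$ is the average of $\xi_\#\mu_{t+\tau}$ over an exponential time $\tau$ of mean $1/\kappa$. Also $\|\xi_\#\iota q-q\|_{\TV}\le2M\e$ for every probability vector $q$, by~\eqref{A1}. Thus~\eqref{eq:recon} implies
\[
\|\mu_t-\iota\hat\mu_s\|_{\TV}+\|\hat\mu_s-p_t\|_{\TV}\le C\sqrt{\kappa\Ent_0}+C\sqrt\e .
\]
Since $\iota$ contracts total variation, combining this with~\eqref{eq:p} completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

Our construction differs from that of~\cite{HS} in two respects. The following reversible examples explain each difference.

\paragraph{A finite observation rate.}
Let $\X=\{0,\dots,n\}$ with $n\ge2$. Give weight $m(x)=n^2$ to the two endpoints and $m(x)=1$ to the other states. Let the chain jump to each neighbour at rate $1/m(x)$, so that $\rho$ is proportional to $m$. The test function $x/n-\frac12$ gives $\sigma_2\le2n^{-3}$. Restricting to functions that vanish at both endpoints gives $\sigma_3\ge4\sin^2(\pi/2n)\ge4n^{-2}$. So for $k=2$ we have $\e\le1/(2n)$, and~\eqref{eq:intro} holds with an error that tends to zero.

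On the other hand, every deterministic map onto two states cuts at least one edge. The generator $J^*LJ$ used in~\cite{HS} then has non-zero relaxation rate at least $4/(2n^2+n)$. This exceeds $\sigma_2$ by a factor of at least $n/2$, whichever map is chosen. The reason is that $J^*LJ$ counts every crossing of the cut, while most crossings are undone almost at once.

\paragraph{Randomised labels.}
Let $\X=\{0,1,\dots,k\}$ be a star, with $L(0,y)=L(y,0)=1/k$ for $y\ge1$. Then $\rho$ is uniform. The eigenvalues of $-L$ are $0$, then $1/k$ with multiplicity $k-1$, and finally $1+1/k$. So $\e=1/(k+1)$. The fast eigenfunction $\phi$ equals $1$ at the centre and $-1/k$ at the leaves. For $\kappa=\sqrt{\sigma_k\sigma_{k+1}}$, the operator $K_\kappa$ is within $\sqrt\e$ of the projection onto $\phi^\perp$.

A deterministic map onto $k$ states merges two states $x,x'$, so $J^*$ annihilates $\psi=\one_{\{x\}}-\one_{\{x'\}}$. The squared cosine of the angle between $\psi$ and $\phi$ is at most $(1+1/k)/2$. Hence $\|K_\kappa-JJ^*\|\ge1/\sqrt2-o(1)$ as $k\to\infty$, and~\eqref{eq:loc} fails for every deterministic map. The centre has to be shared among the leaves.

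\section{Conclusion and discussion}\label{sec:disc}

The ratio $\sigma_k/\sigma_{k+1}$ determines, up to universal constants, how well a Markov process can equilibrate locally on $k$ macro-states. When it is small, the macro-states are essentially unique and a $k$-state Markov chain describes their evolution for all times. We close with some comments.

\textbf{Meaning of the converse.} Corollary~\ref{cor:two} concerns coarse-graining by local equilibration. A chain may be exactly lumpable for algebraic reasons without any separation of time scales, so~\eqref{eq:main} alone does not force a gap.

\textbf{Computing the map.} On a finite space the two minimisations in Lemma~\ref{lem:cores} are minimum-cut problems, and the flow in Lemma~\ref{lem:extend} solves a linear programme. The sets $T$ and $B$ can be sought among the level sets of a Dirichlet and a Neumann eigenfunction, respectively. If this search fails, Cheeger's inequality certifies~\eqref{C3} or~\eqref{C2} with a constant of order $\beta^2$, which changes only $M$ and $\e_0$. In total $O(k\log(1/\min\rho))$ cut and eigenvector computations suffice.

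\textbf{Constants and exponents.} We have not optimised the universal constants, and the threshold given by the proof is far too small for numerical use. The order $\sqrt\e$ of $\Delta_k$ is exact for every process. We do not know whether another Markov generator achieves relative error $O(\e)$ in~\eqref{eq:rates} while retaining~\eqref{eq:main}, uniformly in $k$. We also do not know whether the power of $\e$ in Theorem~\ref{thm:TV} is optimal.

\textbf{Non-reversible processes.} Sections~\ref{sec:map} and~\ref{sec:general} use neither reversibility nor a sector condition. Theorem~\ref{thm:TV} uses reversibility to control $\D_\sigma$ by the entropy dissipation, which can fail when fast modes oscillate. Its extension to non-reversible processes remains open.

{\small
\begin{thebibliography}{99}
\bibitem{AL} R.~Andersen and K.~Lang. An algorithm for improving graph partitions. \emph{Proc. SODA}, 2008.
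\bibitem{BEGK} A.~Bovier, M.~Eckhoff, V.~Gayrard and M.~Klein. Metastability and low lying spectra in reversible Markov chains. \emph{Comm. Math. Phys.} 228, 2002.
\bibitem{Ch} S.~Chatterjee. Spectral gap of nonreversible Markov chains. arXiv:2310.10876.
\bibitem{Da} E.~B.~Davies. Metastable states of symmetric Markov semigroups I, II. \emph{Proc. London Math. Soc.} 45, 1982; \emph{J. London Math. Soc.} 26, 1982.
\bibitem{DW} P.~Deuflhard and M.~Weber. Robust Perron cluster analysis in conformation dynamics. \emph{Linear Algebra Appl.} 398, 2005.
\bibitem{DWW} A.~Dvoretzky, A.~Wald and J.~Wolfowitz. Relations among certain ranges of vector measures. \emph{Pacific J. Math.} 1, 1951.
\bibitem{FL} M.~Fornace and M.~Lindsey. An approximation theory for Markov chain compression. arXiv:2506.22918.
\bibitem{GS} B.~Gaveau and L.~S.~Schulman. Multiple phases in stochastic dynamics: geometry and probabilities. \emph{Phys. Rev. E} 73, 2006.
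\bibitem{HMS} B.~Hilder, P.~van Meurs and U.~Sharma. Non-equilibrium functional inequalities for finite Markov chains. arXiv:2602.17579.
\bibitem{HPST} B.~Hilder, M.~A.~Peletier, U.~Sharma and O.~Tse. An inequality connecting entropy distance, Fisher information and large deviations. \emph{Stochastic Process. Appl.} 130, 2020.
\bibitem{HS} B.~Hilder and U.~Sharma. Quantitative coarse-graining of Markov chains. arXiv:2201.10256.
\bibitem{Ki} A.~Kitaev. Almost-idempotent quantum channels and approximate $C^*$-algebras. arXiv:2405.02434.
\bibitem{Ku} G.~Kun. On sofic approximations of Property (T) groups. arXiv:1606.04471.
\bibitem{KLLOT} T.~C.~Kwok, L.~C.~Lau, Y.~T.~Lee, S.~Oveis Gharan and L.~Trevisan. Improved Cheeger's inequality: analysis of spectral partitioning algorithms through higher order spectral gap. \emph{Proc. STOC}, 2013.
\bibitem{LMS} C.~Landim, D.~Marcondes and I.~Seo. A resolvent approach to metastability. \emph{J. Eur. Math. Soc.}, published online 2023.
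\bibitem{LS} G.~F.~Lawler and A.~D.~Sokal. Bounds on the $L^2$ spectrum for Markov chains and Markov processes: a generalization of Cheeger's inequality. \emph{Trans. Amer. Math. Soc.} 309, 1988.
\bibitem{LOT} J.~R.~Lee, S.~Oveis Gharan and L.~Trevisan. Multiway spectral partitioning and higher-order Cheeger inequalities. \emph{J. ACM} 61, 2014.
\bibitem{LL} F.~Legoll and T.~Leli\`evre. Effective dynamics using conditional expectations. \emph{Nonlinearity} 23, 2010.
\bibitem{OT} S.~Oveis Gharan and L.~Trevisan. Partitioning into expanders. \emph{Proc. SODA}, 2014.
\bibitem{SNS} M.~Sarich, F.~No\'e and C.~Sch\"utte. On the approximation quality of Markov state models. \emph{Multiscale Model. Simul.} 8, 2010.
\bibitem{Si} A.~K.~Sinop. How to round subspaces: a new spectral clustering algorithm. \emph{Proc. SODA}, 2016.
\end{thebibliography}
}
\end{document}
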